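\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rp}{\mathbb R_+}
\newcommand{\Dc}{\partial_0^\beta}
\newcommand{\Ic}{I_0^\beta}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}

\begin{document}
\title[Lifetime of the censored stable subordinator]{A direct approach to the lifetime of the censored stable subordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A33, 60G52, 60G40}

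\begin{abstract}
The censored fractional derivative of order $\beta\in(0,1)$ describes the decreasing $\beta$-stable process with its jumps out of $\Rp$ deleted. Du, Toniazzi and Xu inverted this derivative and proved that the process reaches $0$ at a finite time $\tau_\infty$. They showed that the Laplace transform of $\tau_\infty$ is the series solving the censored relaxation equation, and that this series decays like $x^{-1-\beta}$. We give short, self-contained proofs of these theorems. Writing a power of the process as the sum of its jumps and taking expectations, we obtain a recursion that yields every moment of $\tau_\infty$. This needs no first-passage law, semigroup theory or Lamperti transformation. The decay follows from convexity, and comes with an exact asymptotic.
\end{abstract}

\keywords{Censored stable subordinator, compensation formula, fractional relaxation equation, Mittag-Leffler-type series}

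\maketitle
\tableofcontents

\section{Introduction}

Fractional derivatives of order $\beta\in(0,1)$ weight the increments of a function by the L\'evy density $\nu(r)=\beta r^{-1-\beta}/\Gamma(1-\beta)$ of the $\beta$-stable subordinator. On $\Rp=(0,\infty)$ they differ in their treatment of the jumps that cross the origin. Discarding those jumps gives the \emph{censored fractional derivative} of Du, Toniazzi and Xu \cite{DTX}, which acts on smooth functions by
\[
\Dc u(x)=\int_0^x\big(u(x)-u(x-r)\big)\nu(r)\dd r,\quad x>0.
\]
The associated process $S$ is the \emph{censored decreasing $\beta$-stable process}. Let $\tau_j$ be the time of its $j$-th discarded jump, and let $\tau_\infty=\lim_j\tau_j$ be its lifetime.

The theory in \cite{DTX} culminates in the identity
\begin{equation}\label{eq:main}
\E_x\big[e^{\lambda\tau_\infty}\big]=\M(\lambda x^\beta),\quad x>0,\ \lambda\in\mathbb R,
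\end{equation}
where, with $a_0=1$,
\begin{equation}\label{eq:M}
\M(z)=\sum_{n=0}^\infty a_nz^n,\qquad a_n=\prod_{i=1}^n\frac1{\Phi(i\beta)},\qquad
\Phi(q)=\frac{\Gamma(1+q)}{\Gamma(1+q-\beta)}-\frac1{\Gamma(1-\beta)}.
\end{equation}
Together with a formula for the resolvent of $S$, this is \cite[Theorem 4.12]{DTX}. (We use the numbering of the arXiv version.) That paper has three other theorems. Its Theorem 3.2 solves the initial value problem (IVP) $\Dc u=g$, $u(0)=u_0$, by a series $u=u_0+\Ic g$. Its Theorem 4.2 gives the mean lifetime
\begin{equation}\label{eq:mean}
\E_x[\tau_\infty]=\E_x[\tau_1]\,\frac{\beta\pi}{\beta\pi-\sin(\beta\pi)}.
\end{equation}
Its Theorem 3.17 says that for $\lambda<0$ the solution $\M(\lambda x^\beta)$ of $\Dc u=\lambda u$ is completely monotone, and comparable to $x^{-1-\beta}$ on $[1,\infty)$. We prove all four, under the original hypotheses or weaker ones, and we also identify the Feller generator of $S$. No result of \cite{DTX} is used. We do not revisit its propositions on nonlinear and variable-coefficient equations.

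Our main observation is the recursion
\begin{equation}\label{eq:rec}
m_q(t)=\Phi(q)\int_t^\infty m_{q-\beta}(s)\dd s\quad(q>0,\ t\ge0),\qquad\text{where}\quad m_p(t):=\E_x\big[S_t^p;\,t<\tau_\infty\big].
\end{equation}
It says that $S_t^q$ is the total of all later drops of $S^q$, and that these drops accumulate at the mean rate $\Phi(q)S^{q-\beta}$. Applying it $n$ times leads from $m_{n\beta}(0)=x^{n\beta}$ down to $m_0(s)=\mathbb P_x[\tau_\infty>s]$. The result is $\E_x[\tau_\infty^n]=n!\,a_nx^{n\beta}$, and \eqref{eq:main} and \eqref{eq:mean} follow. The complete argument consists of Lemma \ref{lem:Phi}, Lemma \ref{lem:key} and the proof of Theorem \ref{thm:main}. Its one probabilistic tool is the compensation formula for Poisson jumps.

Let us compare this with the existing routes. In \cite{DTX} one finds the laws of the positions $S_{\tau_j}$, identifies the potential of $S$ with $\Ic$, proves the Feller property, and then appeals to uniqueness for the resolvent equation. The moments come last, and \cite[Remark 4.14-(i)]{DTX} describes the difficulty of computing them directly. The extensions to Bernstein derivatives in \cite{Li,BLS} also pass through the IVP and the resolvent equation. A second route is Lamperti's transformation \cite{Lam}, which is used in \cite{KSV} and \cite[Section 6]{CCR} to decide when resurrected stable processes are absorbed. It gives \eqref{eq:main} from three inputs: Lamperti's theorem, the identification of $\Phi$ as the underlying Laplace exponent, and the moment formula for exponential functionals of Carmona, Petit and Yor \cite{CPY}. Recursion \eqref{eq:rec} replaces all three.

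The idea of a recursion over powers is not ours. Bertoin and Yor \cite{BY} used it for self-similar Markov processes, and Barczy and D\"oring \cite{BD} derived it from a jump equation and It\^o's formula. These works are the closest to ours in method. What we add is that, for the censored subordinator, the recursion and the absorption at $0$ both come from one sum of nonnegative terms along the original path.

For the decay rate, \cite{DTX} constructs an upper and a lower barrier and applies a maximum principle. Asymptotics of series such as $\M$ can also be obtained from Mellin--Barnes integrals of Bernstein-gamma functions, as Patie and Srapionyan show in \cite{PS}. We use only the convexity of the solution $u$. It turns the equation into the Gr\"onwall-type inequality $u(x)\le C\nu(x)\int_0^xu$, from which the exact asymptotic follows.

Section \ref{sec:prelim} contains the definitions and two beta integrals. Section \ref{sec:ivp} solves the linear IVPs, by a condensed form of the argument in \cite{DTX}. The new arguments are in Section \ref{sec:process}, whose first two subsections are independent of Section \ref{sec:ivp}.

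\section{Notation and preliminaries}\label{sec:prelim}

We fix $\beta\in(0,1)$ and $T>0$. The space $C[0,T]$ carries the sup norm, and $C_\infty(0,T]$ is its subspace of functions vanishing at $0$. The tail of $\nu$ is
\[
k(x)=\int_x^\infty\nu(r)\dd r=\frac{x^{-\beta}}{\Gamma(1-\beta)}.
\]

\subsection{R--L integral and censored derivative}

For $\gamma\in(0,1)$, the Riemann--Liouville (R--L) integral is $J_0^\gamma h(x)=\Gamma(\gamma)^{-1}\int_0^x(x-y)^{\gamma-1}h(y)\dd y$. Fubini's theorem and Euler's beta integral give
\begin{equation}\label{eq:abel}
J_0^{1-\beta}J_0^\beta h(x)=J_0^\beta J_0^{1-\beta}h(x)=\int_0^xh(y)\dd y,\quad h\in L^1(0,T],\ x\in(0,T].
\end{equation}
In particular, $J_0^{1-\beta}$ is injective on $C[0,T]$.

\begin{definition}
As in \cite{DTX}, let $C_\beta[0,T]=\{u\in C[0,T]:J_0^{1-\beta}u\in C^1(0,T]\}$, and for $u$ in this space set
\[
\Dc u=\big(J_0^{1-\beta}u\big)'-ku\quad\text{on }(0,T].
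\]
We call $g\in C(0,T]$ \emph{admissible} if $|g(x)|\le Mx^{\alpha-\beta}$ on $(0,T]$ for some $M,\alpha>0$. The admissible functions form a vector space containing $C[0,T]$.
\end{definition}

\begin{lemma}\label{lem:Phi}
For $q,x>0$,
\begin{equation}\label{eq:Phi}
\int_0^x\big(x^q-(x-r)^q\big)\nu(r)\dd r=\Phi(q)\,x^{q-\beta}.
\end{equation}
Moreover, $\Phi>0$ on $\Rp$, and the series $\M$ is entire.
\end{lemma}

\begin{proof}
Since $\nu=-k'$, integration by parts turns the left-hand side into
\[
q\int_0^x(x-r)^{q-1}k(r)\dd r-x^qk(x),
\]
and the beta integral gives \eqref{eq:Phi}. For $x=1$, the integrand in \eqref{eq:Phi} is positive and increases to $\nu\notin L^1(0,1)$ as $q\to\infty$. So $0<\Phi(q)\uparrow\infty$, and $\M$ is entire by the ratio test.
\end{proof}

\subsection{An averaging operator}

Let $B$ have the beta density $b^{-\beta}(1-b)^{\beta-1}/\big(\Gamma(\beta)\Gamma(1-\beta)\big)$ on $(0,1)$, and put $\K\psi(x)=\E[\psi(xB)]$. This is a positivity preserving contraction on $C[0,T]$ that fixes the constants. The substitution $y=xb$ and the beta integral give, for $x\in(0,T]$ and $q>0$,
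\begin{equation}\label{eq:K}
\K\psi(x)=J_0^\beta[k\psi](x),\qquad \K x^q=\rho_q\,x^q,\qquad\rho_q:=\E[B^q]=\frac1{1+\Gamma(1-\beta)\Phi(q)}<1.
\end{equation}

\section{Well-posedness of the linear censored IVPs}\label{sec:ivp}

\subsection{Inverting \texorpdfstring{$\Dc$}{the censored derivative}}

We start with \cite[Theorem 3.2]{DTX}.

\begin{theorem}\label{thm:ivp}
Let $u_0\in\mathbb R$, and let $g$ be admissible with constants $M,\alpha$. Exactly one $u\in C_\beta[0,T]$ satisfies $\Dc u=g$ and $u(0)=u_0$, namely
\[
u=u_0+\Ic g,\qquad \Ic g:=\sum_{j=0}^\infty\K^jJ_0^\beta g.
\]
The linear operator $\Ic$ preserves positivity, and
\begin{equation}\label{eq:I}
\Ic x^{\alpha-\beta}=\frac{x^\alpha}{\Phi(\alpha)},\qquad\big|\Ic g(x)\big|\le\frac{Mx^\alpha}{\Phi(\alpha)}.
\end{equation}
Thus $u\in C[0,T]$ depends continuously on $u_0$, and on $g$ in the norm $\sup_x x^{\beta-\alpha}|g(x)|$.
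\end{theorem}

\begin{proof}
Let $\psi=g/k$, with $\psi(0)=0$. Then $\psi\in C[0,T]$, $|\psi(x)|\le M\Gamma(1-\beta)x^\alpha$ and $J_0^\beta g=\K\psi$. For any $u\in C[0,T]$, the function $h=ku+g=k(u+\psi)$ is continuous and integrable on $(0,T]$, and $J_0^{1-\beta}u(0+)=0$. So $u$ belongs to $C_\beta[0,T]$ and satisfies $\Dc u=g$ if and only if $J_0^{1-\beta}u(x)=\int_0^xh$ for all $x$. By \eqref{eq:abel} and \eqref{eq:K}, this integral equals $J_0^{1-\beta}\K[u+\psi](x)$. As $J_0^{1-\beta}$ is injective, the IVP is equivalent to
\begin{equation}\label{eq:fix}
u=\K u+\K\psi,\qquad u\in C[0,T],\qquad u(0)=u_0.
\end{equation}

By \eqref{eq:K}, $|\K^j\psi(x)|\le M\Gamma(1-\beta)\rho_\alpha^jx^\alpha$, with equality if $g(x)=Mx^{\alpha-\beta}$. Since $\Gamma(1-\beta)\sum_{j\ge1}\rho_\alpha^j=1/\Phi(\alpha)$, the series $\Ic g=\sum_{j\ge1}\K^j\psi$ converges uniformly and satisfies \eqref{eq:I}. It is nonnegative if $g$ is, and $u_0+\Ic g$ solves \eqref{eq:fix}.

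The difference $w$ of two solutions satisfies $w=\K w$. So $w(x)=\E[w(xB_1\cdots B_j)]$ for every $j$, where the $B_i$ are independent copies of $B$. Their product has mean $\rho_1^j\to0$, and hence $w(x)=w(0)=0$.
\end{proof}

\subsection{The relaxation and resolvent equations}

\begin{proposition}\label{prop:lin}
Let $\lambda,u_0\in\mathbb R$, and let $g$ be admissible. The IVP $\Dc u=\lambda u+g$, $u(0)=u_0$, has exactly one solution in $C_\beta[0,T]$. It is given by the uniformly convergent series
\[
u(x)=u_0\,\M(\lambda x^\beta)+\sum_{n=0}^\infty\lambda^n(\Ic)^{n+1}g(x).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:ivp}, the IVP is equivalent to the equation $u-\lambda\Ic u=u_0+\Ic g$ in $C[0,T]$. By \eqref{eq:I} we have $(\Ic)^n1(x)=a_nx^{n\beta}$, so the positive operator $(\Ic)^n$ has norm $a_nT^{n\beta}$ on $C[0,T]$. Since $\M$ is entire, $\sum_{n\ge0}\lambda^n(\Ic)^n$ converges in norm and inverts $\mathrm{Id}-\lambda\Ic$.
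\end{proof}

\section{The censored \texorpdfstring{$\beta$}{beta}-stable process}\label{sec:process}

Let $\sigma$ be a $\beta$-stable subordinator, so that $\E[e^{-x\sigma_t}]=e^{-tx^\beta}$, and write $\Delta_s=\sigma_s-\sigma_{s-}$. Almost surely, $\sigma_t=\sum_{s\le t}\Delta_s$ is finite for all $t$ and tends to $\infty$. The jumps form a Poisson point process of intensity $\nu(r)\dd r\dd s$, so the \emph{compensation formula} \cite[Section O.5]{Ber} reads
\begin{equation}\label{eq:comp}
\E\sum_{s>0}H_s(\Delta_s)=\E\int_0^\infty\!\!\int_0^\infty H_s(r)\,\nu(r)\dd r\dd s
\end{equation}
for every nonnegative predictable integrand $H_s(r)$ with $H_s(0)=0$.

\subsection{Construction and the basic recursion}

Given $x>0$, put $\tau_0=0$ and $X_0=x$, and define for $j\ge0$
\begin{gather*}
\tau_{j+1}=\inf\{t\ge\tau_j:\sigma_t-\sigma_{\tau_j}\ge X_j\},\\
S_t=X_j-(\sigma_t-\sigma_{\tau_j})\quad\text{for }\tau_j\le t<\tau_{j+1},\qquad X_{j+1}=S_{\tau_{j+1}-}.
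\end{gather*}
If $X_j>0$, then $\tau_j<\tau_{j+1}<\infty$. If $X_j=0$, both sequences are constant from index $j$ on; we have no need to rule this out. Let $\tau_\infty=\lim_j\tau_j$, and set $S_t=0$ for $t\ge\tau_\infty$. Then $S$ is nonincreasing and $\tau_\infty$ is its hitting time of $0$. The starting point is recorded by writing $\mathbb P_x$ and $\E_x$.

At each stopping time $\tau_j$ the subordinator starts afresh. Hence $S$ has the law of the process $S^c$ that \cite{DTX} pieces together from independent subordinators, with $0$ as the cemetery state. The construction from a single path appears in \cite[Section 2.1]{CCR}.

A discarded jump is at least as large as the current position:
\begin{equation}\label{eq:over}
S_{\tau_j}=S_{\tau_j-}=X_j\le\Delta_{\tau_j},\quad j\ge1.
\end{equation}
This is trivial if $X_j=0$. Otherwise $X_j=X_{j-1}-(\sigma_{\tau_j-}-\sigma_{\tau_{j-1}})$, while $X_{j-1}\le\sigma_{\tau_j}-\sigma_{\tau_{j-1}}$ by right-continuity.

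\begin{lemma}\label{lem:key}
For every $x>0$, we have $\tau_\infty<\infty$ and $S_{\tau_\infty-}=0$ almost surely, and the recursion \eqref{eq:rec} holds.
\end{lemma}

\begin{proof}
Fix $q>0$, $t\ge0$ and $j\ge1$. On each interval $[\tau_i,\tau_{i+1})$ the path $S$ is positive and decreases only by the jumps $\Delta_s$. By the chain rule for functions of finite variation, $S^q$ also decreases only by jumps there. Therefore
\[
\mathbf 1_{\{t<\tau_j\}}\big(S_t^q-X_j^q\big)=\sum_{t<s\le\tau_j}\big(S_{s-}^q-(S_{s-}-\Delta_s)^q\big)\mathbf 1_{\{\Delta_s<S_{s-}\}},
\]
where the times $s=\tau_i$ contribute to neither side, by \eqref{eq:over}. The processes $S_{s-}$ and $\mathbf 1_{\{t<s\le\tau_j\}}$ are adapted and left-continuous, so \eqref{eq:comp} applies. We evaluate the integral in $r$ by \eqref{eq:Phi}, and use $S_{s-}=S_s$ for almost every $s$, to get
\begin{equation}\label{eq:stop}
\E_x\big[S_t^q-X_j^q;\,t<\tau_j\big]=\Phi(q)\int_t^\infty\E_x\big[S_s^{q-\beta};\,s<\tau_j\big]\dd s.
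\end{equation}

For $q=\beta$ and $t=0$ this gives $\Phi(\beta)\,\E_x[\tau_j]\le x^\beta$ for all $j$, so $\tau_\infty<\infty$ almost surely. The times $\tau_j$ with $X_j>0$ are distinct, so \eqref{eq:over} gives
\begin{equation}\label{eq:sum}
\sum_{j\ge1}X_j\le\sigma_{\tau_\infty}<\infty.
\end{equation}
Hence $X_j\downarrow0$, that is, $S_{\tau_\infty-}=0$. Letting $j\to\infty$ in \eqref{eq:stop}, we obtain \eqref{eq:rec} by monotone convergence.
\end{proof}

\begin{remark}
The same computation shows that the censored gamma subordinator, with L\'evy density $e^{-r}/r$, has infinite lifetime. This is suggested by simulations in \cite[Remark 4.4-(iii)]{DTX}, and it is not decided by the criterion in \cite[Section 5]{CCR}. Sum the drops of $\log S$ over $(0,t\wedge\tau_j]$. Since
\[
\int_0^y\log\Big(\frac y{y-r}\Big)\frac{e^{-r}}r\dd r\le\int_0^1\log\Big(\frac1{1-v}\Big)\frac{{\rm d}v}v=\frac{\pi^2}6,\quad y>0,
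\]
the compensation formula gives $\E_x[\log(x/S_{t\wedge\tau_j})]\le\pi^2t/6$ for all $j$. On $\{\tau_\infty\le t\}$ the pathwise bound \eqref{eq:sum} forces $\log(x/S_{t\wedge\tau_j})\uparrow\infty$. So this event is null for every $t$.
\end{remark}

\subsection{Moments and Laplace transform of \texorpdfstring{$\tau_\infty$}{the lifetime}}

The next theorem contains \cite[Theorem 4.2]{DTX} and the second assertion of \cite[Theorem 4.12]{DTX}.

\begin{theorem}\label{thm:main}
For all $x>0$, $n\ge1$ and $\lambda\in\mathbb R$,
\[
\E_x[\tau_\infty^n]=n!\,a_nx^{n\beta}\qquad\text{and}\qquad\E_x\big[e^{\lambda\tau_\infty}\big]=\M(\lambda x^\beta).
\]
In particular, \eqref{eq:mean} holds.
\end{theorem}

\begin{proof}
Let $p>-\beta$. Applying \eqref{eq:rec} with $q=p+n\beta,\dots,p+\beta$ in turn, we find by Tonelli's theorem that
\begin{equation}\label{eq:iter}
m_{p+n\beta}(t)=\bigg(\prod_{i=1}^n\Phi(p+i\beta)\bigg)\int_t^\infty\frac{(s-t)^{n-1}}{(n-1)!}\,m_p(s)\dd s.
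\end{equation}
As $m_0(s)=\mathbb P_x[\tau_\infty>s]$, the case $p=0$ reads
\begin{equation}\label{eq:mom}
\E_x\big[(\tau_\infty-t)_+^n\big]=n!\,a_n\,\E_x\big[S_t^{n\beta}\big].
\end{equation}
Setting $t=0$ gives the moments. Summing the exponential series gives the Laplace transform, and Fubini's theorem applies because $\M(|\lambda|x^\beta)<\infty$.

Finally, $\E_x[\tau_\infty]=x^\beta/\Phi(\beta)$, and $\Phi(\beta)=\Gamma(1+\beta)\big(1-\sin(\beta\pi)/(\beta\pi)\big)$ by the reflection formula. This is \eqref{eq:mean}, since the mean first passage time of $\sigma$ has the classical value $\E_x[\tau_1]=x^\beta/\Gamma(1+\beta)$ \cite[Chapter III]{Ber}.
\end{proof}

\subsection{Probabilistic representation of the resolvent}

The first assertion of \cite[Theorem 4.12]{DTX} is the case $\lambda<0$, $g\in C[0,T]$ of the following result. The case $\lambda=0$ identifies $\Ic$ with the potential of $S$.

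\begin{theorem}\label{thm:res}
For all $\lambda\in\mathbb R$, admissible $g$ and $x\in(0,T]$,
\[
\E_x\bigg[\int_0^{\tau_\infty}e^{\lambda s}g(S_s)\dd s\bigg]=\sum_{n=1}^\infty\lambda^{n-1}(\Ic)^ng(x).
\]
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:term}
\E_x\bigg[\int_0^{\tau_\infty}\frac{s^{n-1}}{(n-1)!}\,g(S_s)\dd s\bigg]=(\Ic)^ng(x),\quad n\ge1.
\end{equation}
If $g(y)=y^p$ with $p>-\beta$, both sides equal $x^{p+n\beta}/\prod_{i=1}^n\Phi(p+i\beta)$, by \eqref{eq:iter} at $t=0$ and by \eqref{eq:I}. A general admissible $g$ has the form $y^pf(y)$ with $p=\alpha/2-\beta$ and $f\in C[0,T]$. Both sides of \eqref{eq:term} are then finite positive linear functionals of $f\in C[0,T]$, so they are continuous. They agree on polynomials, and Weierstrass' theorem proves the claim.

Now multiply \eqref{eq:term} by $\lambda^{n-1}$ and sum over $n$. Fubini's theorem applies because the series for $|\lambda|$ and $|g|$ converges, by Proposition \ref{prop:lin}.
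\end{proof}

The Feller property \cite[Proposition 4.10]{DTX} is an input to the original proof of \eqref{eq:main}. Here it is a consequence. Only for this statement do we use the fact that piecing together produces a Markov process \cite[Theorem 1.1]{INW}, so that the operators $P_tf(x)=\E_x[f(S_t)]$, with $P_tf(0)=0$, form a semigroup.

\begin{proposition}
The semigroup $P$ is Feller on $C_\infty(0,T]$. Its generator $\mathcal G$ is $-\Dc$ with domain $\Ic C_\infty(0,T]$.
\end{proposition}

\begin{proof}
By the scaling of $\sigma$, the law of $\tau_\infty$ under $\mathbb P_x$ is that of $x^\beta\tau_\infty$ under $\mathbb P_1$. So for $f(x)=x^{n\beta}$ with $n\ge1$, formula \eqref{eq:mom} becomes
\[
P_tf(x)=\E_1\big[(x^\beta\tau_\infty-t)_+^n\big]\big/(n!\,a_n),
\]
which is jointly continuous in $(t,x)\in[0,\infty)\times[0,T]$. These $f$ span a dense subspace of $C_\infty(0,T]$, and each $P_t$ is a positive contraction. Hence $P$ preserves $C_\infty(0,T]$ and is strongly continuous on it.

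For $g\in C_\infty(0,T]$, Theorem \ref{thm:res} gives $\Ic g=\int_0^\infty P_sg\dd s$. So $P_t\Ic g-\Ic g=-\int_0^tP_sg\dd s$, and $\mathcal G\Ic g=-g=-\Dc\Ic g$. Conversely, if $f$ is in the domain of $\mathcal G$, then $P_tf-f=\int_0^tP_s\mathcal Gf\dd s$. As $\tau_\infty<\infty$, letting $t\to\infty$ pointwise gives $f=-\Ic\mathcal Gf$.
\end{proof}

\subsection{Decay of the relaxation solution}

We finish with a sharper form of \cite[Theorem 3.17]{DTX}. By Proposition \ref{prop:lin}, the solution of $\Dc u=\lambda u$, $u(0)=u_0$, is $u(x)=u_0\M(\lambda x^\beta)$. Its complete monotonicity is read off from \eqref{eq:main}, as in \cite[Corollary 4.13]{DTX}.

\begin{theorem}
If $\lambda<0$ and $u_0>0$, then $u(x)=u_0\M(\lambda x^\beta)$ is completely monotone on $\Rp$, and
\begin{equation}\label{eq:limit}
\lim_{x\to\infty}x^{1+\beta}u(x)=\frac{\beta}{|\lambda|\,\Gamma(1-\beta)}\int_0^\infty u(y)\dd y\in(0,\infty).
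\end{equation}
In particular, there is $C>1$ with $C^{-1}x^{-1-\beta}\le u(x)\le Cx^{-1-\beta}$ for all $x\ge1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $u(x)=u_0\E_1\big[e^{-|\lambda|\tau_\infty x^\beta}\big]$. This is a mixture of the Laplace transforms $e^{-tx^\beta}=\E[e^{-x\sigma_t}]$. So $u$ is positive and completely monotone, and in particular nonincreasing and convex.

Since $a_n\Phi(n\beta)=a_{n-1}$, applying \eqref{eq:Phi} to each term of the series gives
\[
\int_0^x\big(u(x)-u(y)\big)\nu(x-y)\dd y=\lambda u(x).
\]
The interchange of sum and integral is justified by the same computation with $|\lambda|$ in place of $\lambda$. Divide by $-\nu(x)$ and split the integral:
\begin{equation}\label{eq:split}
\frac{|\lambda|\,u(x)}{\nu(x)}=\bigg(\int_0^{x/2}+\int_{x/2}^x\bigg)\frac{u(y)-u(x)}{(1-y/x)^{1+\beta}}\dd y=:F(x)+N(x).
\end{equation}
Let $U(x)=\int_0^xu$. On $[0,x/2]$ the integrand lies between $0$ and $4u(y)$, so $F\le4U$. On $[x/2,x]$, convexity gives $u(y)-u(x)\le2(1-y/x)\,u(x/2)$. Together with $x\,u(x/2)\le2U(x)$, this yields
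\begin{equation}\label{eq:near}
0\le N(x)\le\frac{2x\,u(x/2)}{1-\beta}\le\frac{4U(x)}{1-\beta}.
\end{equation}

Hence $u\le c\,\nu U$ for a constant $c$, that is, $(\log U)'\le c\,\nu$. Since $\nu$ is integrable on $[1,\infty)$, we get $U(\infty)<\infty$, and then $u(x)=O(x^{-1-\beta})$. It follows that $N(x)\to0$ by \eqref{eq:near}, and that $F(x)\to U(\infty)$ by dominated convergence. So \eqref{eq:split} gives \eqref{eq:limit}. The two-sided bound follows because $x^{1+\beta}u(x)$ is positive and continuous on $[1,\infty)$.
\end{proof}

\end{document}
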